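\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Macroscopic suppression of supersonic transport from a one-particle light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faupin, Lemm, Sigal, and Zhang proved that in an interacting Bose or Fermi lattice gas of $N$ particles, supersonic transport of a fixed fraction of the gas is suppressed at an exponential rate proportional to $N$. We give a simpler proof, with the same hypotheses and the same constants. Once the particles are labeled, the gas is a single particle on configuration space, and the interaction is an external potential. This particle has velocity bound $Nv$. By the pigeonhole principle, it must travel at least $\theta Nr$ for a fraction $\theta$ of the gas to cross a distance $r$. The theorem is then the ordinary light cone of this one particle, which we prove by differentiating one scalar function. The same argument bounds arbitrary rearrangements of the gas in terms of their transport cost.
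\end{abstract}

\maketitle

Since the work of Lieb and Robinson \cite{LR}, locality in quantum lattice dynamics has been expressed by estimates of the type
\begin{equation}\label{eq:LR}
\exp(-a(r-vt))
\end{equation}
on the influence that reaches distance $r$ by time $t$; see \cite{CLY} for a review. For lattice gases, one also asks how fast the particles themselves can move \cite{SHOE}, and in particular how fast a macroscopic fraction of them can \cite{FLS,Ham,VKS}.

Faupin, Lemm, Sigal, and Zhang \cite{FLSZ} showed that for a fraction $\theta$ of $N$ particles, \eqref{eq:LR} improves to
\begin{equation}\label{eq:macro}
\exp(-aN(\theta r-vt)).
\end{equation}
They named this effect \textit{macroscopic suppression of supersonic macroscopic transport} (MASSMAT) and proved it by a similarity transformation on Fock space, called geometric exponential tilting. Li and Lemm \cite{LL} recently carried the same method over to power-law hopping. Shorter proofs have also been offered for other bosonic propagation bounds \cite{Eis,LRu,EL}. These concern local particle numbers and Lieb-Robinson bounds rather than \eqref{eq:macro}.

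In this Letter, we show that \eqref{eq:macro} is the one-particle case of \eqref{eq:LR}, read on the configuration space of the gas, where the distance is $\theta Nr$ and the velocity is $Nv$. Every proof of MASSMAT has to establish a one-particle light cone, since that is the case $N=1$. In ours, the passage to general $N$ costs only one row sum and one use of the pigeonhole principle.

\textit{Example: interacting chain.}
The mechanism can be seen for $N$ bosons on $\{0,\ldots,L\}$ with nearest-neighbor hopping, all starting at site $0$. Their wave function $\psi(x_1,\ldots,x_N)$ is also the wave function of one particle on the grid $\{0,\ldots,L\}^N$, starting at a corner. Any density-density interaction is an on-site potential on this grid. A grid point has at most $2N$ neighbors instead of $2$, which accounts for the velocity $Nv$. A grid point with $\theta N$ coordinates $\ge r$ is at least $\theta Nr$ steps from the corner, which accounts for the distance. Neither count requires the particles to be independent.

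\textit{Setup and main result.}
We work in the setting of \cite{FLSZ}. Let $\Lambda\subset\mathbb R^D$ be a finite set of sites, and let $|x-y|$ be the Euclidean distance. Let $a_x^\dagger,a_x$ be the creation and annihilation operators on the bosonic or the fermionic Fock space over $\ell^2(\Lambda)$, and put $n_x=a_x^\dagger a_x$.

\textit{The model.}
The Hamiltonian is
\begin{equation}\label{eq:H}
H=\sum_{x,y\in\Lambda}J_{xy}a_x^\dagger a_y+V(\{n_x\}_{x\in\Lambda}),
\end{equation}
subject to two assumptions.
\begin{enumerate}[label=(\roman*)]
\item\label{C1} $J_{xy}=\bar J_{yx}$, and for some $a>0$ the velocity
\begin{equation}\label{eq:v}
v=\max_{x\in\Lambda}\sum_{y\in\Lambda}|J_{xy}|\frac{\sinh(a|x-y|)}{a}
\end{equation}
stays bounded as $\Lambda$ grows.
\item\label{C2} $V:\{0,1,2,\ldots\}^{\Lambda}\to\mathbb R$ is an arbitrary function.
\end{enumerate}
The uniformity in \ref{C1} matters only for interpreting the result. The proof works for each fixed $\Lambda$ and each $a>0$.

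\textit{The main result.}
Fix the conserved particle number $N\ge1$. For $S\subset\Lambda$, let $\bar N_S=N^{-1}\sum_{x\in S}n_x$ be the fraction of particles in $S$, and let $P_{\bar N_S\ge c}$ project onto the states in which this fraction is at least $c$. The distance between $X,Y\subset\Lambda$ is denoted by $d_{XY}$.

\begin{theorem}[MASSMAT principle \cite{FLSZ}]\label{thm:main}
Let $H$ be as in \eqref{eq:H}, with \ref{C1} and \ref{C2}. Let $X,Y\subset\Lambda$ be disjoint, $0\le\alpha<\beta\le1$, and $t\in\mathbb R$. Then, on the $N$-particle sector,
\begin{equation}\label{eq:main}
\begin{aligned}
&\|P_{\bar N_X\ge\beta}\,e^{-\ii tH}P_{\bar N_Y\ge1-\alpha}\|\\
&\qquad\le e^{-aN((\beta-\alpha)d_{XY}-v|t|)}.
\end{aligned}
\end{equation}
\end{theorem}

The proof is Part I of the Supplemental Material below. It relies on no result from the literature.

The argument also gives a more general bound at no extra cost. For occupation patterns $n=(n_x)$ and $m=(m_x)$ of $N$ particles, let $W(n,m)$ be the least total distance through which particles must be moved to turn $m$ into $n$. For sets $\mathcal A,\mathcal B$ of patterns, let $W(\mathcal A,\mathcal B)$ be the minimum of $W$ on $\mathcal A\times\mathcal B$, and let $P_{\mathcal A},P_{\mathcal B}$ be the corresponding projections.

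\begin{corollary}[of the proof]\label{cor:W}
For all nonempty sets $\mathcal A,\mathcal B$ of $N$-particle occupation patterns,
\begin{equation}\label{eq:W}
\|P_{\mathcal A}\,e^{-\ii tH}P_{\mathcal B}\|\le e^{-a(W(\mathcal A,\mathcal B)-Nv|t|)}.
\end{equation}
\end{corollary}

For instance, prepare the pattern $m$ and measure the pattern $n$ at time $t$. Then, for every $s\ge0$,
\[
\operatorname{Prob}\bigl[\,W(n,m)\ge N(v|t|+s)\,\bigr]\le e^{-2aNs}.
\]
This covers all costly rearrangements at once, with no source or target region chosen in advance.

\textit{Description of the proof method.}
We label the particles and give $\Lambda^N$ the metric
\[
\rho(\bx,\by)=\sum_{j=1}^N|x_j-y_j|.
\]
The final and initial projections in \eqref{eq:main} become the indicators of two sets $A,B\subset\Lambda^N$. If $\bx\in A$ and $\by\in B$, then at least $(\beta-\alpha)N$ labels have both $x_j\in X$ and $y_j\in Y$. Hence $A$ and $B$ are at least $(\beta-\alpha)Nd_{XY}$ apart. A hop changes one of $N$ coordinates, so the velocity \eqref{eq:v} becomes at most $Nv$. Finally, the expectation of $e^{2a\rho(\cdot,B)}$ starts at $1$ and grows at exponential rate at most $2aNv$. Markov's inequality gives \eqref{eq:main}.

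For comparison, the proof in \cite{FLSZ}, and the one outlined in \cite{LL}, conjugate the dynamics by $T=\exp(\sum_xF(x)n_x)$ and split the left side of \eqref{eq:main} into three operator norms. Three parts of that argument are no longer needed.

First, no profile $F$ has to be designed. In \cite{FLSZ} it is a truncated signed distance to a hypersurface separating $X$ from $Y$. Easier profiles exist, but they still have to be cut off, because up to $\alpha N$ particles may start anywhere. The distance to $B$ allows for these particles automatically. Indeed, $\rho(\bx,B)$ is the sum of the $\lceil(1-\alpha)N\rceil$ smallest of the numbers $\operatorname{dist}(x_j,Y)$. In general it is therefore not of the form $\sum_xF(x)n_x$. The proof does not even use this formula, only the triangle inequality.

Second, the two estimates on tilted projections disappear. Our weight equals $1$ on $B$ by definition, and the pigeonhole count is the only place where $X,Y,\alpha,\beta$ are used in an estimate.

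Third, there is no deformed many-body propagator. Thus we need neither the pull-through formulas that compute its generator nor the norm bound for second-quantized operators. The labels are what allow a plain row sum to replace these tools. In the bosonic occupation basis, the matrix elements carry factors $\sqrt{(n_x+1)n_y}$, and the same row sum would be larger by a factor $\sqrt2$ at unit filling.

What the two proofs share is an exponential weight, whose growth is controlled by a $\sinh$ identity and a Schur-type estimate. We claim no novelty for this one-particle step. It is the method of Gaffney \cite{Gaf} and Davies \cite{Dav} for heat kernels (see \cite{BHY} for graphs), which is related to the Combes-Thomas argument \cite{CT}, and the $\sinh$ form of the constant is taken from \cite{FLSZ}. Exponential one-particle light cones can be found in \cite[App.~B]{AW12} and \cite{CJWW,SW}. Viewing $N$ particles as one is also familiar, for example from multiparticle localization \cite{AW09}. Graphs of many-body states and optimal transport costs were used to derive macroscopic speed limits in \cite{Ham,VKS}, though without a decay rate proportional to $N$. Our contribution is the observation that, for labeled particles and the metric $\rho$, the one-particle estimate already contains Theorem~\ref{thm:main} with its exact constants.

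\textit{Conclusions.}
The extensive decay rate in MASSMAT has a geometric origin: macroscopically different arrangements of a gas are a distance of order $N$ apart in configuration space. The interaction plays no role because it is diagonal there. The statistics play no role because they only select an invariant subspace. For the same reasons, the proof covers time-dependent Hamiltonians, spin, and mixtures; see Part II of the Supplemental Material.

\begin{thebibliography}{99}
\bibitem{LR} E. H. Lieb and D. W. Robinson, The finite group velocity of quantum spin systems, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{CLY} C.-F. Chen, A. Lucas, and C. Yin, Speed limits and locality in many-body quantum dynamics, Rep. Prog. Phys. \textbf{86}, 116001 (2023).
\bibitem{SHOE} N. Schuch, S. K. Harrison, T. J. Osborne, and J. Eisert, Information propagation for interacting particle systems, arXiv:1010.4576.
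\bibitem{FLS} J. Faupin, M. Lemm, and I. M. Sigal, Maximal speed for macroscopic particle transport in the Bose-Hubbard model, Phys. Rev. Lett. \textbf{128}, 150602 (2022).
\bibitem{Ham} R. Hamazaki, Speed limits for macroscopic transitions, PRX Quantum \textbf{3}, 020319 (2022).
\bibitem{VKS} T. Van Vu, T. Kuwahara, and K. Saito, Optimal light cone for macroscopic particle transport in long-range systems: A quantum speed limit approach, arXiv:2307.01059.
\bibitem{FLSZ} J. Faupin, M. Lemm, I. M. Sigal, and J. Zhang, Macroscopic suppression of supersonic quantum transport, arXiv:2503.19788.
\bibitem{LL} H. Li and M. Lemm, Emergent causality of macroscopic transport and equilibration in long-range quantum systems, arXiv:2611.27650.
\bibitem{Eis} J. Eisert, A compellingly simple proof of the speed of sound for interacting bosons, arXiv:2601.00111.
\bibitem{LRu} M. Lemm and C. Rubiliani, Lieb-Robinson bounds for Bose-Hubbard Hamiltonians: A review with a simplified proof, arXiv:2603.26209.
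\bibitem{EL} A. Elgart and M. Lemm, Lieb-Robinson bounds for Bose-Hubbard Hamiltonians via path expansions, arXiv:2611.02263.
\bibitem{Gaf} M. P. Gaffney, The conservation property of the heat equation on Riemannian manifolds, Comm. Pure Appl. Math. \textbf{12}, 1 (1959).
\bibitem{Dav} E. B. Davies, Heat kernel bounds, conservation of probability and the Feller property, J. Anal. Math. \textbf{58}, 99 (1992).
\bibitem{BHY} F. Bauer, B. Hua, and S.-T. Yau, Sharp Davies-Gaffney-Grigor'yan lemma on graphs, Math. Ann. \textbf{368}, 1429 (2017).
\bibitem{CT} J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{AW12} M. Aizenman and S. Warzel, Absolutely continuous spectrum implies ballistic transport for quantum particles in a random potential on tree graphs, arXiv:1202.3642.
\bibitem{CJWW} C. Cedzich, A. Joye, A. H. Werner, and R. F. Werner, Exponential tail estimates for quantum lattice dynamics, arXiv:2408.02108.
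\bibitem{SW} I. M. Sigal and X. Wu, On propagation of information in quantum mechanics and maximal velocity bounds, arXiv:2409.01473.
\bibitem{AW09} M. Aizenman and S. Warzel, Localization bounds for multiparticle systems, Commun. Math. Phys. \textbf{290}, 903 (2009).
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material:\\ Macroscopic suppression of supersonic transport from a one-particle light cone}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Part I is the complete proof of Theorem~\ref{thm:main}. Part II, which is not needed for the theorem, treats Corollary~\ref{cor:W} and the other extensions.

\section{I. Proof of Theorem \ref{thm:main}}

There are two steps.
\begin{itemize}
\item In Step 1, we regard the gas as one particle on $\Lambda^N$ and read off its velocity and the distance it must travel.
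\item In Step 2, we prove the light cone for one particle and conclude.
\end{itemize}
We may assume that $X$ and $Y$ are nonempty, since otherwise one of the projections in \eqref{eq:main} is zero.

\subsection*{Step 1: Configuration space}

The $N$-particle sector is the space of symmetric or antisymmetric functions of $\bx=(x_1,\ldots,x_N)\in\Lambda^N$. On it, $a_x^\dagger a_y$ acts as $\sum_{j=1}^N(|x\rangle\langle y|)_j$, where the subscript indicates the coordinate acted on. In particular, $n_x$ is multiplication by $n_x(\bx)=\#\{j:x_j=x\}$. So $H$ is the restriction to this sector of the Hermitian matrix
\[
h=\sum_{j=1}^N(J)_j+V(n(\bx))\qquad\text{on }\ell^2(\Lambda^N),
\]
and the two projections in \eqref{eq:main} are the restrictions of the indicators $\one_A$ and $\one_B$ of
\[
A=\bigl\{\bx:\#\{j:x_j\in X\}\ge\beta N\bigr\},\qquad
B=\bigl\{\by:\#\{j:y_j\in Y\}\ge(1-\alpha)N\bigr\}.
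\]

Give $\Lambda^N$ the metric $\rho(\bx,\by)=\sum_j|x_j-y_j|$. We have $h_{\bx\by}=J_{x_jy_j}$ if $\bx$ and $\by$ differ exactly in coordinate $j$, and $h_{\bx\by}=0$ if they differ in several coordinates. Since $\sinh0=0$ removes the diagonal, \eqref{eq:v} gives, for every $\bx$,
\begin{equation}\label{eq:speed}
\sum_{\by}|h_{\bx\by}|\sinh(a\rho(\bx,\by))=\sum_{j=1}^N\sum_{y\in\Lambda}|J_{x_jy}|\sinh(a|x_j-y|)\le aNv.
\end{equation}

If $\bx\in A$ and $\by\in B$, then the subsets $\{j:x_j\in X\}$ and $\{j:y_j\in Y\}$ of $\{1,\ldots,N\}$ share at least $\beta N+(1-\alpha)N-N$ labels. Each shared label contributes at least $d_{XY}$ to $\rho(\bx,\by)$. Hence
\begin{equation}\label{eq:distance}
\rho(A,B)\ge(\beta-\alpha)N\,d_{XY}.
\end{equation}

\subsection*{Step 2: One-particle light cone}

\begin{lemma}\label{lem:one}
Let $h$ be a Hermitian matrix indexed by a finite metric space $(\Omega,\rho)$, and let $a>0$. Suppose that every row sum of $K_{pq}=|h_{pq}|\sinh(a\rho(p,q))$ is at most $ac$. Then, for all nonempty $A,B\subset\Omega$ and all $t\in\mathbb R$,
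\[
\|\one_A\,e^{-\ii th}\,\one_B\|\le e^{-a(\rho(A,B)-c|t|)}.
\]
\end{lemma}

\begin{proof}
Let $\psi_t=e^{-\ii th}\psi_0$, where $\psi_0$ is a unit vector supported in $B$. Put
\[
f_p=a\rho(p,B),\qquad u_p=e^{f_p}|\psi_t(p)|,\qquad M(t)=\sum_pu_p^2>0.
\]
By the Schr\"odinger equation,
\[
M'(t)=\ii\sum_{p,q}h_{pq}\bigl(e^{2f_q}-e^{2f_p}\bigr)\overline{\psi_t(p)}\,\psi_t(q).
\]
Here $|e^{2f_q}-e^{2f_p}|=2e^{f_p+f_q}\sinh|f_p-f_q|$, and $|f_p-f_q|\le a\rho(p,q)$ by the triangle inequality. As $K$ is symmetric,
\[
|M'(t)|\le\sum_{p,q}K_{pq}\,2u_pu_q\le\sum_{p,q}K_{pq}\,(u_p^2+u_q^2)\le2ac\,M(t).
\]
Thus $|(\log M)'|\le2ac$. Moreover $M(0)=1$, because $f=0$ on $B$. Since $f\ge a\rho(A,B)$ on $A$, we conclude that
\[
e^{2a\rho(A,B)}\|\one_A\psi_t\|^2\le M(t)\le e^{2ac|t|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The operators $h$, $\one_A$, $\one_B$ commute with permutations of the labels, so they preserve the $N$-particle sector. Restricting an operator does not increase its norm. By \eqref{eq:speed}, Lemma~\ref{lem:one} applies with $c=Nv$, and \eqref{eq:distance} yields
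\[
\|P_{\bar N_X\ge\beta}\,e^{-\ii tH}P_{\bar N_Y\ge1-\alpha}\|
\le\|\one_A\,e^{-\ii th}\,\one_B\|
\le e^{-aN((\beta-\alpha)d_{XY}-v|t|)}.\qedhere
\]
\end{proof}

\section{II. Extensions}

\begin{proof}[Proof of Corollary \ref{cor:W}]
By definition, $W(n,m)=\min\{\rho(\bx,\by):n(\bx)=n,\ n(\by)=m\}$. So the permutation-invariant sets $A=\{\bx:n(\bx)\in\mathcal A\}$ and $B=\{\by:n(\by)\in\mathcal B\}$ satisfy $\rho(A,B)=W(\mathcal A,\mathcal B)$. Their indicators restrict to $P_{\mathcal A}$ and $P_{\mathcal B}$. Apply Lemma~\ref{lem:one} with $c=Nv$ as before.
\end{proof}

The variants of Theorem~\ref{thm:main} mentioned in \cite{FLSZ} follow in the same way.

\textit{Time dependence.} The bound on $M'(t)$ uses only the equation $\ii\partial_t\psi_t=h\psi_t$ at the instant $t$. It therefore holds for piecewise continuous $J(t)$ and $V(t)$, provided that the right side of \eqref{eq:v} is at most $v$ at all times. Then \eqref{eq:main} and \eqref{eq:W} hold with the propagator $U(t,0)$ in place of $e^{-\ii tH}$.

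\textit{Spin and mixtures.} Let $\Sigma$ be a finite set of spin or species indices. Replace $\Lambda$ by $\Lambda\times\Sigma$, also in \eqref{eq:v}, and let distances depend on the positions only. Distinct points may now be at distance zero, which the proof of Lemma~\ref{lem:one} allows. For a mixture, assign each label to a species and restrict to the functions that have the required symmetry within each species.

\end{document}
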